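\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathrm{nc}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
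\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title[Gluing non-commutative thickenings]{On the gluing problem for non-commutative thickenings of moduli spaces of stable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda constructed local non-commutative thickenings of moduli spaces of stable sheaves and asked whether a global one exists. He showed that it does in dimension at most one, and always to first order. We prove that both bounds are optimal: in every dimension $d\ge2$ there is a moduli space with no global thickening of order two. For moduli spaces of stable sheaves on K3 surfaces with generic polarization, we prove that a global thickening exists exactly in dimensions $0$ and $2$. We also glue Toda's thickenings, to all orders, whenever the moduli space is a smooth surface of general type.
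\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a polarized projective scheme over $\C$. Let $\alpha$ be a Hilbert polynomial which is \emph{primitive}, i.e. $\gcd\{\alpha(m):m\in\mathbb{Z}\}=1$. Stable sheaves with Hilbert polynomial $\alpha$ then have a fine projective moduli scheme $M_\alpha$. For $[F]\in M_\alpha$, the flat deformations of $F$ over finite dimensional local algebras, commutative or not, have a pro-representable hull
\begin{equation}\label{hull}
R_F^{\n}=\widehat{T}^\bullet(\Ext^1(F,F)^\vee)\Big/\Big(\sum_{n\ge2}m_n^\vee\Ext^2(F,F)^\vee\Big),
\end{equation}
where the $m_n$ are the $A_\infty$-products (see \cite[\S4.7]{To}). Its abelianization is $\widehat{\oO}_{M_\alpha,[F]}$.

An \emph{NC structure} on a scheme $M$ is an NC scheme $(M,\oO^{\n})$, in the sense of Kapranov \cite{Ka1}, whose abelianization is $M$. Toda posed the following question.

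\begin{problem}[{\cite[Problem 1.1]{To}}]\label{problem}
Does $M_\alpha$ carry an NC structure whose completion at each closed point $[F]$ is isomorphic to $R_F^{\n}$?
\end{problem}

His main theorem \cite[Theorem 1.2]{To} gives a \emph{quasi NC structure} with these completions. This consists of NC structures on the members of an affine cover, and isomorphisms on the overlaps which need not satisfy the cocycle condition.

We also consider the problem at finite order. Let $F^\bullet$ denote the NC filtration. By a \emph{thickening of order $k$} we mean an NC structure with $F^{k+1}\oO^{\n}=0$ and completions $R_F^{\n}/F^{k+1}$. A solution of Problem \ref{problem} gives thickenings of all orders. Toda proved in \cite[\S4.8]{To} that
\begin{itemize}
\item Problem \ref{problem} has a solution if $\dim M_\alpha\le1$;
\item a thickening of order one always exists.
\end{itemize}
He left open whether his charts glue when $X$ is a K3 surface \cite[\S5.4]{To}.

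The problem goes back to \cite{Ka1} for unobstructed vector bundles. Polishchuk--Tu \cite{PT} solved it for line bundles. For unobstructed families, Dyer--Polishchuk \cite{DP} showed that the natural moduli functor is not representable, and that the local thickenings form an algebroid. Non-representability does not decide Problem \ref{problem}, which asks neither for a universal family nor for any compatibility among the isomorphisms of completions.

\subsection{Global thickenings of moduli spaces}
Our first result is that neither of Toda's two bounds can be raised.

\begin{thm}[Theorem \ref{thm:dim}]\label{intro:dim}
For every $d\ge2$ there are a polarized projective scheme $X$ and a primitive $\alpha$ such that $M_\alpha$ has dimension $d$ and has no thickening of order two. Moreover $(M_\alpha)_{\mathrm{red}}$ is smooth and connected, with ample canonical bundle.
\end{thm}

The second result answers the question on K3 surfaces.

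\begin{thm}[Theorem \ref{thm:K3}]\label{intro:K3}
Let $X$ be a K3 surface, $\alpha$ primitive, and $M$ a connected component of $M_\alpha$. Assume that the polarization is generic for the Mukai vector of $M$. Then Problem \ref{problem} has a solution on $M$ if and only if $\dim M\le2$. If $\dim M\ge4$, there is no thickening of order two.
\end{thm}

The surface in Theorem \ref{intro:dim} is a non-reduced structure on a surface of general type. The next result shows that the nilpotents are essential there. It makes no assumption on $X$ or on $\Ext^2(F,F)$.

\begin{thm}[Theorem \ref{thm:glue}]\label{intro:glue}
Let $M$ be a connected component of $M_\alpha$ which is a smooth surface with $H^0(M,T_M^{\otimes j})=0$ for all $j\ge1$, for instance a surface of general type. Then Toda's charts glue to a solution of Problem \ref{problem} on $M$.
\end{thm}

We do not know whether Problem \ref{problem} can fail for a smooth surface outside this class.

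\subsection{Idea of the proof}
Kapranov \cite[\S4.5]{Ka1} observed that a smooth second order thickening makes the Lie bracket on $T[-1]$ the commutator of an associative product. We adapt this to algebras with relations, using only the isomorphism classes of the completions.

For Theorem \ref{intro:dim}, we first find a quiver moduli space $N$ on which no such product exists. The obstruction survives on a complete intersection $Z\subset N$ of any dimension $\ge2$. We then use determinantal hypersurfaces to build a scheme $X$ whose moduli space is supported on $Z$ and still sees $N$ to third order.

For Theorem \ref{intro:K3}, the product is associative up to one scalar. The Looijenga--Lunts--Verbitsky algebra gives two expressions for this scalar, and a parity argument shows that it vanishes. This contradicts the positivity of $c_2$.

For Theorem \ref{intro:glue}, we twist the gluing maps by a complex power of an ample line bundle. The exponent is a root of a quadratic equation.

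\subsection{Plan of the paper}
Section \ref{sec:jet} attaches extension classes to an NC structure. Sections \ref{sec:dim}, \ref{sec:K3} and \ref{sec:glue} prove Theorems \ref{intro:dim}, \ref{intro:K3} and \ref{intro:glue}, in this order.

\subsection{Notation and convention}
We work over $\C$. Ideals of complete algebras are understood to be closed, and $\m$ is the maximal ideal of a local algebra. We have $F^3\subset\m^4$, so a thickening of order two determines $R_F^{\n}/\m^4$. We write $\Ad(u)r=uru^{-1}$. Statements in \cite{To} are numbered as in the arXiv version.

\section{Jets of NC structures}\label{sec:jet}

\subsection{The jet algebra}\label{subsec:jet}
Let $\oO^{\n}$ be an NC structure with $F^3\oO^{\n}=0$ on a scheme $M$ of finite type. Let $Z\subset M$ be a smooth connected closed subvariety. Define $\jJ$ to be the quotient of $\oO_Z\otimes_\C\oO^{\n}|_Z$ by the fourth power of the kernel of the multiplication map to $\oO_Z$. Let $\iI\subset\jJ$ be the image of this kernel, and put $\gG_k=\iI^k/\iI^{k+1}$.

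Commutators lie in $\iI^2$, so $\gG_1=\Omega_M|_Z$. A section of $\oO^{\n}$ which is invertible on $Z$ is invertible in $\jJ$. Hence the construction commutes with localization, and $\jJ$ is a coherent $\oO_Z$-algebra. Its abelianization is the algebra of commutative $3$-jets of $M$ along $Z$. As the augmentation splits, the fiber of $\jJ/\iI^k$ at a closed point $z$ is $\widehat{\oO}^{\n}_z/\m^k$ for $k\le4$.

Suppose that the dimensions of these fibers are independent of $z$, as they will be below. Then $\gG_k$ is a vector bundle with fibers $\m^k/\m^{k+1}$ for $k\le 3$. Let
\[
e_1\in\Ext^1(\gG_1,\gG_2),\qquad e_2\in\Ext^1(\gG_2,\gG_3)
\]
be the classes of the extensions $\iI/\iI^3$ and $\iI^2/\iI^4$.

\begin{lem}\label{lem:jet}
We have $e_2e_1=0$. In $\Ext^1(\gG_1\otimes\gG_1,\gG_3)$ we have
\begin{equation}\label{leibniz}
e_2(vw)=e_1(v)w+v\,e_1(w),
\end{equation}
where juxtaposition denotes the multiplication of $\bigoplus\gG_k$.
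\end{lem}

\begin{proof}
The class $e_1$ is the image of the class of $\iI$ in $\Ext^1(\gG_1,\iI^2)$, so it is killed by the connecting map $e_2$. Choose local splittings $s_i\colon\gG_1\to\iI$. Then $e_1$ is represented by $s_j-s_i$. The maps $v\otimes w\mapsto s_i(v)s_i(w)$ are local lifts of $\gG_1\otimes\gG_1\to\gG_2$ to $\iI^2$. Their differences represent both sides of (\ref{leibniz}).
\end{proof}

\subsection{Products on shifted bundles}\label{subsec:prod}
Let $W$ be a vector bundle on a smooth projective variety. Put $\g=W^\vee[-1]$. We work in the derived category and allow morphisms of any even degree. This is a symmetric monoidal category, in which $\g$ is dualizable of dimension $-\operatorname{rank}W$. Identities between morphisms can be written with variables, and traces can be computed, as for vector spaces. The Koszul signs are absorbed in the symmetry of the category (cf.~\cite{RW}).

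A class $e\in\Ext^1(W,W\otimes W)$ is the same as a product $\g\otimes\g\to\g$ of degree zero, written $x*y$. A section $\omega$ of $\bigwedge^2W$ gives a symmetric pairing $\pr{x}{y}$ on $\g$. Put $e^{(2)}=e\otimes1+1\otimes e$. The usual dictionary of the bar construction reads, up to overall signs,
\begin{align*}
e^{(2)}e\ &\longleftrightarrow\ (x*y)*z-x*(y*z),\\
e^{(2)}\omega\ &\longleftrightarrow\ \pr{x*y}{z}-\pr{x}{y*z}.
\end{align*}
The \emph{symmetrization} of $e$, i.e. its image in $\Ext^1(W,\Sym^2W)$, corresponds to $x*y-y*x$.

Now let $N$ be smooth and projective, and $\g=T_N[-1]$. The Atiyah class of an object $E$ is a morphism $\g\otimes E\to E$, natural in $E$. For $E=\g$ it is a Lie bracket. The extension class $\at_N\in\Ext^1(\Omega_N,\Sym^2\Omega_N)$ of the commutative $2$-jets is a nonzero multiple of the Atiyah class of $\Omega_N$. For these facts see \cite{Ka2,RW}.

We call a product on $T_N[-1]$ \emph{admissible} if its commutator is a nonzero multiple of this bracket. Thus a class $e$ with symmetrization $\at_N$ gives an admissible product.

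\section{Moduli spaces without thickening in every dimension}\label{sec:dim}

Fix $d\ge2$ and put $a=d+15$.

\subsection{A moduli space of quiver representations}
Let $V_0,V_1,V_2,U_1,U_2$ be vector spaces of dimensions $5,2,3,a+1,a+2$. Put
\[
P=\bigoplus_{i=1,2}\Hom(U_i,\Hom(V_i,V_0)),\qquad G=\Big(\prod_{i=0}^2\GL(V_i)\Big)\Big/\C^*.
\]
Points $\phi=(\phi_1,\phi_2)\in P$ are representations of an acyclic quiver with three vertices. Let $P^\circ\subset P$ be the open set where both $\phi_i\colon U_i\to\Hom(V_i,V_0)$ are surjective. Its complement has codimension at least $a-12=d+3$.

Choose a stability parameter with $\theta_0>0>\theta_1,\theta_2$ which vanishes on $(5,2,3)$ and on no smaller nonzero dimension vector. Let $P^s$ be the stable locus. By \cite{Ki}, $N=P^s/G$ is smooth and projective, and $P^s\to N$ is a principal $G$-bundle. A subrepresentation of $\phi\in P^\circ$ either lies in $V_0$ or contains it. Hence $P^\circ\subset P^s$. Put $N^\circ=P^\circ/G$.

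Let $\h$ be the Lie algebra of $G$, and let $\hH,\pP$ be the bundles on $N$ associated with $\h,P$. The Atiyah sequence of $P^s\to N$ is
\begin{equation}\label{atiyah}
0\to\hH\to\pP\to T_N\to0.
\end{equation}

\begin{prop}\label{prop:quiver}
No admissible product on $\g=T_N[-1]$ is associative.
\end{prop}

\begin{proof}
Represent $\g$ by the complex $\hH\to\pP$ in degrees $0,1$, and let $\pi\colon\g\to\hH$ be the projection. We claim that for $k\le3$ the map
\begin{equation}\label{hom}
\Hom_G(\h^{\otimes k},\h)\to\Hom_{D^b(N)}(\g^{\otimes k},\hH),\qquad f\mapsto f\circ\pi^{\otimes k},
\end{equation}
is bijective.

The complement of $P^s$ has codimension at least $5$. So $H^0(P^s,\oO)=\C[P]$ and $H^j(P^s,\oO)=0$ for $1\le j\le3$. Taking $G$-invariants, we see that bundles associated with representations of $G$ have no $H^j$ in this range. The scalars in $\GL(V_0)$ act trivially on $\h$ and with weight one on $P$. Therefore
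\[
\Hom(\hH^{\otimes(k-i)}\otimes\pP^{\otimes i},\hH)=
\begin{cases}\Hom_G(\h^{\otimes k},\h)&i=0,\\0&i>0.\end{cases}
\]
The degree $i$ term of $\g^{\otimes k}$ is a sum of copies of $\hH^{\otimes(k-i)}\otimes\pP^{\otimes i}$. Filtering by degree proves the claim.

Suppose that $*$ is admissible and associative. By (\ref{hom}) for $k=2$, there is a product on $\h$ with $\pi(x*y)=\pi(x)\pi(y)$. It is associative by (\ref{hom}) for $k=3$.

By (\ref{atiyah}), $\pi$ is the Atiyah class of the principal bundle, up to sign. So the Atiyah class of the adjoint bundle $\hH$ is $x\otimes h\mapsto\pm[\pi(x),h]$. Naturality with respect to $\pi$ gives $\pi[x,y]=\pm[\pi(x),\pi(y)]$. After rescaling, $\h$ is thus the commutator Lie algebra of an associative algebra $B$.

The radical of $B$ is a nilpotent Lie ideal. Hence $B/\operatorname{rad}B$ has three simple Lie factors, as $\h$ does. By Wedderburn's theorem it is a product of at least three matrix algebras. Their traces give an abelian quotient of $\h$ of dimension $3$. But $\dim\h/[\h,\h]=2$.
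\end{proof}

\begin{lem}\label{lem:Z}
There is a smooth connected projective subvariety $Z\subset N^\circ$ of dimension $d$, with $K_Z$ ample, such that $W=\Omega_N|_Z$ has the following properties.
\begin{enumerate}
\item No $e\in\Ext^1(W,W\otimes W)$ with symmetrization $\at_N|_Z$ satisfies $e^{(2)}e=0$.
\item $\Hom(\Omega_Z,W)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $N$ successively by general ample divisors of large degree. The resulting $d$-fold $Z$ has ample canonical bundle. It misses $N\setminus N^\circ$, which has codimension greater than $d$.

At each step we cut a smooth variety of dimension at least $3$. On it, a sufficiently negative twist of a given vector bundle has no $H^j$ for $j\le2$. So we may assume that restriction to $Z$ is bijective on $H^1(T_N\otimes\Omega_N^{\otimes2})$ and injective on $H^2(T_N\otimes\Omega_N^{\otimes3})$. A class violating (1) would then extend to $N$ and contradict Proposition \ref{prop:quiver}.

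The bundle $\pP$ is globally generated on $N^\circ$, because the $\phi_i$ are surjective. By (\ref{atiyah}), so is $W^\vee$. Since $H^0(T_Z)=0$, we get $\Hom(W^\vee,T_Z)=0$, which is (2).
\end{proof}

\subsection{Determinantal sheaves}
Let $Y=\PP(U_1)\times\PP(U_2)$ be the product of the spaces of lines, with hyperplane classes $h_1,h_2$. A point $\phi\in P^\circ$ defines an exact sequence
\[
0\to V_1\otimes\oO(-1,0)\oplus V_2\otimes\oO(0,-1)\xrightarrow{\ \Phi\ }V_0\otimes\oO\to F_\phi\to0.
\]
The $25$ entries of $\Phi$ are linearly independent linear forms. Hence $\Theta_\phi=\{\det\Phi=0\}$ is an integral hypersurface, of dimension $2a$. The corank one locus $\Theta_\phi^\circ$ is smooth, and its complement in $\Theta_\phi$ has codimension $3$. So $\Theta_\phi$ is normal. The sheaf $F_\phi$ is Cohen--Macaulay of rank one on $\Theta_\phi$. It is therefore reflexive, and stable for every polarization.

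The bundles $\oO(-1,0)$, $\oO(0,-1)$ and $\oO(\pm1,\mp1)$ have no cohomology. Thus $\mathbf{R}\Hom(F_\phi,F_{\phi'})$ is the complex $\bigoplus\End V_i\to P$ which computes Ext groups of quiver representations. In particular, $F_\phi\cong F_{\phi'}$ only if $[\phi]=[\phi']$ in $N$, and
\begin{equation}\label{ext}
\Ext^1(F_\phi,F_\phi)=T_{[\phi]}N,\qquad\Ext^2(F_\phi,F_\phi)=0.
\end{equation}

\begin{lem}\label{lem:pol}
There is a polarization $H$ of $Y$ with the following properties. The Hilbert polynomial $\alpha$ of $F_\phi$ is primitive. For each $\phi\in P^\circ$, the only torsion free sheaf of rank one on $\Theta_\phi$ with Hilbert polynomial $\alpha$ is $F_\phi$.
\end{lem}

\begin{proof}
The group $\GL(U_1)\times\GL(U_2)$ is transitive on $P^\circ$, so we fix $\phi$ and drop it from the notation. Let
\[
\widetilde\Theta=\{(y,\ell)\in Y\times\PP(V_0^\vee):\ell\circ\Phi(y)=0\}.
\]
This is a fiber product of two projective bundles over $\PP(V_0^\vee)$. So its Picard group has the basis $h_1,h_2,\xi$, where $\xi$ is the hyperplane class of $\PP(V_0^\vee)$. The map $\widetilde\Theta\to\Theta$ is an isomorphism over $\Theta^\circ$, and the exceptional locus has codimension $2$. Thus $h_1,h_2,\xi$ form a basis of the class group of $\Theta$, and $F=\oO(\xi)$.

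The class of $\widetilde\Theta$ is $(\xi+h_1)^2(\xi+h_2)^3$. Hence $h_1,h_2,\xi$ push forward to the classes
\[
h_1(2h_1+3h_2),\qquad h_2(2h_1+3h_2),\qquad h_1^2+6h_1h_2+3h_2^2
\]
on $Y$, which are linearly independent. Put $H_t=h_1+th_2$. It follows that for every nonzero class $\delta$, the intersection number $\delta\cdot H_t^{2a-1}$ on $\widetilde\Theta$ is a nonzero polynomial in $t$.

Let $H=ph_1+qh_2$ with $p,q>0$, and put $t=q/p$. Let $\Sigma\subset\Theta^\circ$ be the smooth projective surface cut out by $2a-2$ general members of $|H|$. Suppose that $F'$ is torsion free of rank one with Hilbert polynomial $\alpha$, and write $F'^{\vee\vee}=\oO(\xi+\delta)$. Then $F'|_\Sigma$ has finite colength in $\oO_\Sigma(\xi+\delta)$, and has the same Hilbert polynomial as $\oO_\Sigma(\xi)$. Put $Q_t(\delta,\delta')=\delta\cdot\delta'\cdot H_t^{2a-2}$. Riemann--Roch and adjunction give
\begin{equation}\label{RR}
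Q_t(\delta,H_t)=0,\qquad Q_t(\delta,\delta+2\xi-K_\Theta)\ge0.
\end{equation}

By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM}, the map $H^2(\widetilde\Theta,\mathbb{Q})=H^2(\Theta^\circ,\mathbb{Q})\to H^2(\Sigma,\mathbb{Q})$ is injective. The Hodge index theorem then shows that $Q_1$ is negative definite on $H_1^\perp$. By continuity, $Q_t$ is uniformly negative definite on $H_t^\perp$ for $t$ near $1$. So only finitely many $\delta$ satisfy (\ref{RR}) for some $t$ near $1$. Each nonzero $\delta$ does so for only finitely many $t$. For all other $t$ near $1$ we get $\delta=0$. Then $F'\subset F$, and equality of the Hilbert polynomials gives $F'=F$.

Finally $\alpha(0)=\chi(F)=5$, and
\[
\chi(F(1,1))=5(a+1)(a+2)-2(a+2)-3(a+1)\equiv3\pmod5.
\]
If $p$ and $q$ are congruent to $1$ modulo a high power of $5$, then $\alpha(1)\equiv3$ modulo $5$, so $\alpha$ is primitive. The ratios $q/p$ of such pairs are dense in $\mathbb{R}_{>0}$. So both requirements can be met.
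\end{proof}

\subsection{The scheme $X$ and its moduli space}
The hypersurfaces $\Theta_z$, for $z\in Z$, form a Cartier divisor $\Theta_Z\subset Z\times Y$. We set
\[
X=4\Theta_Z\subset Z\times Y.
\]
Let $H_Z$ be very ample on $Z$, and polarize $Z\times Y$ and $X$ by $lH_Z+H$, where $l>\deg_H\Theta_z$. Let $M=M_\alpha(X)$. It is a closed subscheme of $M_\alpha(Z\times Y)$.

Consider the stable sheaves $\oO_z\boxtimes F_\phi$ on $Z\times Y$. By (\ref{ext}) and the K\"unneth formula, they define an injective morphism $Z\times N^\circ\to M_\alpha(Z\times Y)$ which is bijective on tangent spaces. Its source is smooth, so it is an open immersion. Put $E_z=\oO_z\boxtimes F_z$.

\begin{prop}\label{prop:M}
\begin{enumerate}
\item $M$ is a closed subscheme of $Z\times N^\circ$, and $M_{\mathrm{red}}$ is the diagonal copy of $Z$.
\item The hull $R^{\n}_{E_z}$, computed on $X$, satisfies
\[
R^{\n}_{E_z}/\m^4\cong\big(\Sym^\bullet(T_z^\vee Z)\otimes T^\bullet(T_z^\vee N)\big)/\m^4,
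\]
compatibly with the identification $\m/\m^2=T^\vee_zZ\oplus T_z^\vee N$. Moreover $M$ and $Z\times N^\circ$ have the same $3$-jets along $M_{\mathrm{red}}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $[E]\in M$, and let $S$ be an irreducible component of its support. Then $\dim S=2a$. If $S\to Z$ were not constant, the degree of $S$ would be at least
\[
lH_Z\cdot(H_Z+H)^{2a-1}\cdot S\ge l.
\]
This exceeds the multiplicity $\deg_H\Theta_z$ of $E$. Hence $S=\{z\}\times\Theta_z$ for some $z$. Comparing degrees again, $S$ is the only component and $E$ has generic length one along it. By purity, $E$ is a torsion free $\oO_S$-module of rank one. Lemma \ref{lem:pol} gives $E\cong E_z$. Conversely, each $E_z$ is a sheaf on $X$.

(2) Let $R$ be the hull of $E_z$ on $Z\times Y$, and let
\[
R_0=\widehat{\oO}_{Z,z}\widehat{\otimes}\,\widehat{T}^\bullet(T_z^\vee N).
\]
By (\ref{hull}) and (\ref{ext}), the second factor is the hull of $F_z$. The exterior product of the two versal families gives a map $R\to R_0$. It is bijective on $\m/\m^2$, hence surjective. By the K\"unneth formula, the quadratic parts of the relations of $R$ say that $T_z^\vee Z$ is central. So $\gr_\m R$ is a quotient of $\gr_\m R_0$, and $R\cong R_0$.

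A flat deformation of $E_z$ over a local algebra with $\m^4=0$ has a filtration of length four by sums of copies of $E_z$. It is therefore killed by the fourth power of the ideal of $\Theta_Z$. So on such algebras, the deformation functors of $E_z$ on $X$ and on $Z\times Y$ coincide. Their hulls then agree modulo $\m^4$. The same holds for the commutative deformation functors, which gives the last assertion.
\end{proof}

\subsection{Non-existence of a thickening}

\begin{thm}\label{thm:dim}
The $d$-dimensional scheme $M=M_\alpha(X)$ has no thickening of order two.
\end{thm}

\begin{proof}
Suppose that it has one. Form its jet algebra along $Z=M_{\mathrm{red}}$. By Proposition \ref{prop:M}, the $\gG_k$ are vector bundles, and $\gG_1=\Omega_Z\oplus W$.

Let $\kK\subset\gG_1$ be the kernel of the commutator map $\gG_1\to\mathcal{H}om(\gG_1,\gG_2)$. In $R^{\n}_{E_z}$ the corresponding subspace is $T_z^\vee Z$. It maps isomorphically onto the cotangent space of the reduced abelianization, and this property is invariant under isomorphisms of algebras. So $\kK$ is a subbundle of rank $d$, and it maps isomorphically onto $\Omega_Z$ under restriction of forms to $M_{\mathrm{red}}$.

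The first summand of $\gG_1$ has the same property, and the kernel of the restriction map is isomorphic to $W$. The two splittings thus differ by an element of $\Hom(\Omega_Z,W)=0$. Hence $\kK$ is the first summand. Therefore $\bigoplus\gG_k$ agrees with $\Sym^\bullet\kK\otimes T^\bullet W$ in degrees at most $3$. Let $q_k\colon\gG_k\to W^{\otimes k}$ be the quotient by the ideal generated by $\kK$.

Apply (\ref{leibniz}) to the relation $vw-wv=0$, for $v\in\kK$ and $w\in W$, and compose with $q_3$. We get
\[
q_2e_1(v)\otimes w-w\otimes q_2e_1(v)=0\quad\text{in }\Ext^1(\kK\otimes W,W^{\otimes3}).
\]
The commutator map $W^{\otimes2}\to\mathcal{H}om(W,W^{\otimes3})$ is induced by an injective map of $\GL$-representations, so it is split injective. Hence $q_2e_1$ vanishes on $\kK$.

Put $e=q_2e_1|_W$. The multiplication $\gG_1\otimes\gG_1\to\gG_2$ is split surjective, so (\ref{leibniz}) now gives $q_3e_2=e^{(2)}q_2$. By Lemma \ref{lem:jet},
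\[
e^{(2)}e=q_3e_2e_1|_W=0.
\]
The abelianization of $\jJ$ is the algebra of $3$-jets of $Z\times N$ along the diagonal. So the symmetrization of $e$ is the $N$-component of $\at_{Z\times N}$ restricted to the diagonal, namely $\at_N|_Z$. This contradicts Lemma \ref{lem:Z}.
\end{proof}

\section{Moduli spaces of stable sheaves on K3 surfaces}\label{sec:K3}

Let $M$ be as in Theorem \ref{intro:K3}, of dimension $2n$. For $[F]\in M$, the space $\Ext^2(F,F)$ is one dimensional, and the Yoneda pairing on $\Ext^1(F,F)$ is skew and non-degenerate \cite{Mu}. By (\ref{hull}),
\begin{equation}\label{K3hull}
R_F^{\n}\cong\C\langle\langle x_1,\dots,x_{2n}\rangle\rangle\Big/\Big(\sum_{i=1}^n[x_{2i-1},x_{2i}]+\text{higher terms}\Big).
\end{equation}
For $n\ge1$, the manifold $M$ is deformation equivalent to the Hilbert scheme of $n$ points on a K3 surface \cite[Theorem 8.1]{Yo}. This is our only use of the genericity of the polarization.

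Until Theorem \ref{thm:K3} we assume $n\ge2$. Put $\g=T_M[-1]$ and $D=\dim\g=-2n$. The symplectic form $\sigma$ gives a perfect symmetric pairing $\pr{\ }{\ }$ on $\g$.

\subsection{The equation satisfied by a thickening}

\begin{prop}\label{prop:eq}
If $M$ has a thickening of order two, then there are an admissible product $*$ on $\g$ and a class $c\in H^2(\oO_M)$ such that
\begin{align}
\pr{x*y}{z}&=\pr{x}{y*z},\label{cyc}\\
(x*y)*z-x*(y*z)&=c\,\big(x\pr{y}{z}-\pr{x}{y}z\big).\label{ass}
\end{align}
\end{prop}

\begin{proof}
Take $Z=M$ in \S\ref{subsec:jet}, and let $p_k\colon\Omega^{\otimes k}\to\gG_k$ be the multiplication. By (\ref{K3hull}), $\ker p_2$ is a line bundle $L\subset\Omega^2$ whose fibers consist of non-degenerate forms, and $\ker p_3=L\otimes\Omega\oplus\Omega\otimes L$. Then $L^n\cong K_M\cong\oO_M$. As $M$ is simply connected, $L$ is trivial, and so $L=\oO_M\sigma$. Hence $p_2$ and $p_3$ are induced by maps of representations of the symplectic group, and they split.

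Lift $e_1$ to $e\in\Ext^1(\Omega,\Omega^{\otimes2})$. Its symmetrization is $\at_M$, so the associated product is admissible. Lemma \ref{lem:jet} gives $e_2p_2=p_3e^{(2)}$, whence $p_3e^{(2)}\sigma=0$ and $p_3e^{(2)}e=0$. In terms of the product, this says
\begin{align}
\pr{x*y}{z}-\pr{x}{y*z}&=\pr{x}{y}\pr{u}{z}+\pr{v}{x}\pr{y}{z},\label{one}\\
\pr{(x*y)*z-x*(y*z)}{w}&=\pr{x}{y}B_1(z,w)+\pr{y}{z}B_2(x,w),\label{two}
\end{align}
for some $u,v\in H^1(T_M)$ and $B_1,B_2\in H^2(\Omega^{\otimes2})$.

We may change the lift by replacing $x*y$ with $x*y-\pr{x}{y}u$. So assume $u=0$. The cyclic sum of the left side of (\ref{one}) vanishes. Contracting two variables in the cyclic sum of the right side gives $(D+2)v=0$. Thus $v=0$, and (\ref{cyc}) holds.

The left side of (\ref{two}) now equals $\pr{x*y}{z*w}-\pr{w*x}{y*z}$. This changes sign under a cyclic shift of the variables. Putting $B_3(x,w)=B_2(x,w)+B_1(w,x)$, we obtain
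\begin{equation}\label{three}
\pr{x}{y}B_1(z,w)+\pr{z}{w}B_2(y,x)+\pr{y}{z}B_3(x,w)=0.
\end{equation}

Consider the same equation, with any signs, for three bilinear forms on a symplectic vector space of dimension at least $4$. Given $x,w$, there are $y\perp x$ and $z\perp w$ which are not orthogonal to each other. So $B_3=0$, and then $B_1,B_2$ are multiples of the symplectic form. Equivariant maps split, so the same conclusion holds for the cohomology classes in (\ref{three}). Thus $B_2=-B_1=c\,\pr{\ }{\ }$ for some $c\in H^2(\oO_M)$, which is (\ref{ass}).
\end{proof}

\subsection{Classes of type $(3,1)$}
Let $q$ be the Beauville--Bogomolov form on $H^2=H^2(M,\C)$, scaled so that $q(\sigma,\bs)=1$. Write $q(\mu)=q(\mu,\mu)$. We identify $H^1(T_M)$ with $H^{1,1}$ by $\mu\mapsto\iota_\mu\sigma$, where $\iota_\mu$ is contraction. We use the following known facts.
\begin{itemize}
\item[(a)] The Lie algebra $\mathfrak{so}(H^2,q)$ acts on $H^*(M,\C)$ by derivations of degree zero. It contains the operator which acts on $H^{r,s}$ by $r-s$. The map $\Sym^2H^2\to H^4$ is injective \cite{Ve,LL}.
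\item[(b)] For $\mu\in H^1(T_M)$, the operator $\iota_\mu$ belongs to $\mathfrak{so}(H^2,q)$. Indeed it lies in the Looijenga--Lunts--Verbitsky algebra \cite[\S2.4]{Ta}, has degree zero, and kills $H^0$. Consequently $\iota_\mu\mu'=-q(\mu,\mu')\bs$ for $\mu'\in H^{1,1}$.
\item[(c)] We have $b_2=23$, and $b_4=276,299,300$ for $n=2$, $n=3$, $n\ge4$ respectively \cite{Go}.
\item[(d)] We have $\int c_2(M)(\sigma\bs)^{n-1}\ne0$ \cite{HS}.
\end{itemize}

For classes $\beta,\beta'\in H^*(\Omega^p)$, let $(\beta|\beta')\in H^*(\oO_M)$ be the complete contraction of the two alternating tensors by $\sigma^{-1}$. If $\beta,\beta'$ are trace free and $p\le n$, then
\begin{equation}\label{weil}
\frac{\sigma^{n-p}}{(n-p)!}\,\beta\beta'=\pm\frac{(\beta|\beta')}{p!}\,\frac{\sigma^n}{n!}.
\end{equation}
This is pointwise linear algebra. By Schur's lemma it suffices to check it on $e_1\wedge\dots\wedge e_p$ and $f_1\wedge\dots\wedge f_p$, for a symplectic basis $e_i,f_i$. Signs written $\pm$ will play no role.

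\begin{lem}\label{lem:31}
Every $\gamma\in H^{3,1}$ is of the form $j(\sigma)+\sigma\lambda$, where $\lambda\in H^{1,1}$ and $j\colon H^2\to H^4$ is $\mathfrak{so}(H^2)$-equivariant. The class $j(\sigma)$ is trace free. There is $s\in\C$ such that, for all $\mu\in H^{1,1}$,
\begin{align*}
(j(\sigma)|j(\sigma))&=\pm6(n-1)(n-2)\,s\,\bs,\\
(j(\mu)|j(\mu))&=\pm2(n-2)\,s\,q(\mu)\,\bs^2,\\
(j(\bs)|j(\bs))&=\pm s\,\bs^3.
\end{align*}
If $n=2$, we may take $j=0$ and $s=0$.
\end{lem}

\begin{proof}
By (a) and (c), an invariant complement to $\Sym^2H^2$ in $H^4$ has dimension at most $24$, and is zero for $n=2$. It is therefore a sum of trivial representations and at most one copy of $H^2$. The trivial summands have type $(2,2)$. This gives the decomposition of $\gamma$ and settles the case $n=2$.

Let $n\ge3$. The linear form $\mu\mapsto\int j(\sigma)\sigma^{n-2}\bs^{n-1}\mu$ on $H^{1,1}$ is invariant under $\mathfrak{so}(H^{1,1})$, so it vanishes. Since $\bs^{n-1}H^{1,1}=H^{1,2n-1}$, Serre duality gives $\sigma^{n-2}j(\sigma)=0$. This means that $j(\sigma)$ is trace free. By (b),
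\begin{equation}\label{iota}
\iota_\mu j(\sigma)=j(\mu),\qquad\iota_\mu\iota_{\mu'}j(\sigma)=-q(\mu,\mu')\,j(\bs).
\end{equation}
So $j(\mu)$ and $j(\bs)$ are trace free as well.

By the invariant theory of the orthogonal group, there are constants $A,B$ such that
\[
\int j(u)j(v)\,\eta^{2n-4}=q(\eta)^{n-3}\big(A\,q(u,v)q(\eta)+B\,q(u,\eta)q(v,\eta)\big)
\]
for all $u,v,\eta\in H^2$. Take $\eta=\sigma+\bs$. For $(u,v)=(\sigma,\bs)$ the left side is a multiple of $\int j(\sigma)j(\bs)(\sigma\bs)^{n-2}=0$. So $2A+B=0$, and for some constant $C$ we have
\[
\int j(u)j(v)\,e^{\eta}=C\big(q(u,\eta)q(v,\eta)-q(u,v)\big).
\]
Taking $u=v$ equal to $\sigma$, $\bs$ and $\mu$, and comparing Hodge types, we find
\begin{gather*}
\int j(\sigma)^2\sigma^{n-3}\bs^{n-1}=\int j(\bs)^2\sigma^{n-1}\bs^{n-3}=(n-3)!\,(n-1)!\,C,\\
\int j(\mu)^2(\sigma\bs)^{n-2}=-(n-2)!^2\,C\,q(\mu).
\end{gather*}
Now apply (\ref{weil}) with $p=3,2,1$. The stated formulas follow, with $s=(n-3)!\,n!\,C/\int(\sigma\bs)^n$.
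\end{proof}

\subsection{Non-existence of a thickening}

\begin{prop}\label{prop:none}
No admissible product on $\g$ satisfies (\ref{cyc}) and (\ref{ass}).
\end{prop}

\begin{proof}
Suppose that $*$ is such a product. Write
\[
x*y=A_xy+x\circ y,\qquad S_xy=x\circ y,
\]
where the two terms are the antisymmetric and symmetric parts. Then $A_xy$ is a nonzero multiple of the Atiyah bracket. By (\ref{cyc}), $A_x$ is skew-adjoint, and $\gamma(x,y,z)=\pr{x\circ y}{z}$ is totally symmetric. In particular $\tr A_x=0$ and $\tr(A_xS_y)=0$. Taking the trace of (\ref{ass}) in the variable $z$ gives
\begin{equation}\label{trace}
\tr(A_xA_y)+\tr(S_xS_y)=\tr S_{x*y}+(D-1)\,c\,\pr{x}{y}.
\end{equation}

A class $\mu\in H^1(T_M)$ is a morphism $\oO_M\to\g$ of degree two, so it can be substituted for a variable. Up to sign, this substitution is $\iota_\mu$. Thus $\pr{\mu}{\mu'}=\pm q(\mu,\mu')\bs$. Naturality of the Atiyah class with respect to $\mu$ shows that $A_\mu=0$.

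A symmetric trilinear form on $\g$ is an alternating one on $T_M$, so $\gamma\in H^{3,1}$. Lemma \ref{lem:31} gives
\[
x\circ y=x\circ_0y+\pr{\lambda}{x}y+\pr{\lambda}{y}x+\pr{x}{y}\lambda,
\]
where $\lambda\in H^1(T_M)$ and $\circ_0$ corresponds to $j(\sigma)$. Write $S_x^0y=x\circ_0y$. Then $\tr S^0_x=0$, and so $\tr S_x=(D+2)\pr{\lambda}{x}$.

\emph{Step 1: $\lambda=0$.}
Let $q(\mu)=0$ and put $\ell=\pr{\lambda}{\mu}\in H^2(\oO_M)$. By (\ref{iota}) and Lemma \ref{lem:31}, we have $\mu\circ_0\mu=0$ and $\tr(S_\mu^0S_\mu^0)=0$. Hence $\mu*\mu=2\ell\mu$. Expanding the square of
\[
S_\mu=S_\mu^0+\ell+\mu\pr{\lambda}{-}+\lambda\pr{\mu}{-}
\]
gives $\tr(S_\mu S_\mu)=(D+6)\ell^2$. So (\ref{trace}) at $x=y=\mu$ reads
\[
(D+6)\ell^2=2(D+2)\ell^2.
\]
As $D\ne2$ and $\bs^2\neq0$, we get $\ell=0$. Isotropic vectors span $H^{1,1}$, so $\lambda=0$.

\emph{Step 2: $c=0$ and $s=0$.}
Write $c=c_0\bs$. Choose orthogonal $\mu,\mu'\in H^{1,1}$ with $q(\mu)=q(\mu')=1$. Equation (\ref{trace}) at $x=y=\mu$ gives
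\begin{equation}\label{first}
2(n-2)s=\pm(2n+1)c_0.
\end{equation}
If $n=2$, then $s=0$ and so $c_0=0$.

Let $n\ge3$. We have $\mu*\mu'=0$ by (\ref{iota}). Evaluate (\ref{ass}) at $(\mu,\mu,\mu')$ and pair with $\mu'$. This gives
\[
\pr{\mu\circ\mu}{\mu'\circ\mu'}=-c\,\pr{\mu}{\mu}\pr{\mu'}{\mu'}.
\]
The left side is $\pm(j(\bs)|j(\bs))$. Since $\bs^3\ne0$, we obtain $s=\pm c_0$. Now $2(n-2)$ is even and $2n+1$ is odd, so (\ref{first}) forces $s=c_0=0$.

\emph{Step 3.}
Contract $x$ with $y$ in (\ref{trace}). The right side vanishes by Steps 1 and 2. The second term on the left becomes $\pm(j(\sigma)|j(\sigma))=0$. The class $\tr(A_xA_y)\in H^2(\Omega^2)$ is a nonzero multiple of the trace of the square of the Atiyah class, hence of $c_2(M)$. So the contraction of $c_2(M)$ with $\sigma^{-1}$ vanishes, i.e. $c_2(M)\sigma^{n-1}=0$. This contradicts (d).
\end{proof}

\begin{thm}\label{thm:K3}
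If $n\le1$, then $\oO_M$ itself solves Problem \ref{problem} on $M$. If $n\ge2$, then $M$ has no thickening of order two.
\end{thm}

\begin{proof}
For $n\le1$, formula (\ref{K3hull}) shows that $\gr_\m R_F^{\n}$ is a quotient of the polynomial ring in $2n$ variables. So the surjection $R_F^{\n}\to\widehat{\oO}_{M,[F]}$ is an isomorphism. For $n\ge2$, combine Propositions \ref{prop:eq} and \ref{prop:none}.
\end{proof}

\section{Gluing on smooth surfaces}\label{sec:glue}

\subsection{The failure of the cocycle condition}
Let $M$ be a connected component of $M_\alpha$, and let $\eE$ be a universal sheaf. The results of \cite[\S4.6 and Theorem 4.15]{To} provide the following data:
\begin{itemize}
\item a finite affine cover $\{U_i\}$ of $M$, with NC structures $\oO_i$ having completions $R_F^{\n}$;
\item flat families $\eE_i$ over $\oO_i$ which lift $\eE$;
\item on $U_{ij}$, isomorphisms $\phi_{ij}\colon\oO_j\to\oO_i$ and $\phi_{ij}$-semilinear isomorphisms $g_{ij}\colon\eE_j\to\eE_i$, both reducing to the identity modulo $F^1$.
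\end{itemize}
We order the indices and always take $i<j<k<l$.

The next lemma adapts to our setting the observation of Dyer--Polishchuk \cite{DP} that, in unobstructed families, the gluing maps are determined up to conjugation.

\begin{lem}\label{lem:inner}
Over an affine open subset of $U_i$, let $\phi$ be an automorphism of $\oO_i$, and let $g$ be a $\phi$-semilinear automorphism of $\eE_i$. Suppose that both are the identity modulo $F^1$. Then there is a unique $b\in1+F^1$ such that $g$ is multiplication by $b$, and we have $\phi=\Ad(b)$.
\end{lem}

\begin{proof}
Suppose that $\phi$ and $g$ are the identity modulo $F^m$, with $m\ge1$. Let $A$ be the coordinate ring of the open set, and $J=F^m/F^{m+1}$. Modulo $F^{m+1}$ we have $\phi=1+\delta$ for a derivation $\delta\colon A\to J$. By flatness, $g=1+\nabla$ for an $\oO_X$-linear map $\nabla\colon\eE\to J\otimes\eE$ with
\[
\nabla(re)=r\nabla(e)+\delta(r)\otimes e.
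\]
Thus $\nabla$ identifies the pull-backs of $\eE$ along the two homomorphisms $r\mapsto r$ and $r\mapsto r+\delta(r)$ from $A$ to the commutative ring $A\oplus J$. Since $M_\alpha$ represents the moduli functor, $\delta=0$.

Automorphisms of a flat family of stable sheaves over $A\oplus J$ are scalars. So $\nabla=b_m\otimes1$ for a unique $b_m\in J$. Compose $g$ with the inverse of a lift of $1+b_m$, and $\phi$ with the corresponding inner automorphism. Both are now the identity modulo $F^{m+1}$. Induction and completeness finish the proof.
\end{proof}

Hence $g_{ij}g_{jk}=a_{ijk}g_{ik}$ for unique $a_{ijk}\in1+F^1\oO_i$. The lemma and associativity of composition give
\begin{equation}\label{twisted}
\phi_{ij}\phi_{jk}=\Ad(a_{ijk})\phi_{ik},\qquad a_{ijk}a_{ikl}=\phi_{ij}(a_{jkl})\,a_{ijl}.
\end{equation}
For any units $b_{ij}$, these identities are preserved by the substitution
\begin{equation}\label{gauge}
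\phi_{ij}\mapsto\Ad(b_{ij})\phi_{ij},\qquad a_{ijk}\mapsto b_{ij}\,\phi_{ij}(b_{jk})\,a_{ijk}\,b_{ik}^{-1}.
\end{equation}

\subsection{Twisting by a complex power of a line bundle}
Let $L$ be an ample line bundle on $M$. Refine the cover so that $L$ is trivial on each $U_i$. Let $u_{ij}$ be the transition functions, with lifts $\tilde u_{ij}$ to $\oO_i$. For $t\in\mathbb{Z}$, apply (\ref{gauge}) with $b_{ij}=\tilde u_{ij}^{\,t}$. Call the result $\phi_{ij}(t)$, $a_{ijk}(t)$. We still have $a_{ijk}(t)\in1+F^1$. We regard $\Omega_M^2$ as mapping onto $F^1/F^2$ by $df\wedge dg\mapsto[f,g]$.

\begin{lem}\label{lem:poly}
Modulo each $F^m$, both $\phi_{ij}(t)$ and $a_{ijk}(t)$ are polynomial in $t$. They are therefore defined for all $t\in\C$, and satisfy (\ref{twisted}). Modulo $F^2$, the element $a_{ijk}(t)-1$ has degree at most two in $t$, and the coefficient of $t^2$ is the image of $\frac12\,d\log u_{ij}\wedge d\log u_{jk}$.
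\end{lem}

\begin{proof}
For a unit $u$, the operator $\Ad(u)-1$ maps $F^m$ into $F^{m+1}$. By the binomial formula, $\Ad(u)^t$ is polynomial in $t$ modulo each $F^m$. This settles $\phi_{ij}(t)$.

Put $x=\tilde u_{ij}$, $y=\phi_{ij}(\tilde u_{jk})$, $z=\tilde u_{ik}$ and $a=a_{ijk}$. Then $a(t)=x^ty^taz^{-t}$ satisfies $a(t+1)=a(t)p(t)$, where
\[
p(t)=\Ad(z)^t\big(a^{-1}\,\Ad(y)^{-t}(x)\,y\,a\,z^{-1}\big)\in1+F^1.
\]
The function $p(t)$ is polynomial modulo each $F^m$, and $a(t+1)-a(t)=a(t)(p(t)-1)$. Induction on $m$ shows that $a(t)$ is polynomial modulo $F^m$. Modulo $F^2$ we have $p(t)=p(0)+t\,d\log x\wedge d\log y$, which gives the coefficient of $t^2$.

Modulo each $F^m$, the identities (\ref{twisted}) and the multiplicativity of $\phi_{ij}(t)$ are polynomial conditions on $t$. They hold on $\mathbb{Z}$, hence on $\C$.
\end{proof}

\begin{thm}\label{thm:glue}
Suppose that $M$ is a smooth surface with $H^0(T_M^{\otimes j})=0$ for all $j\ge1$. Then the $\oO_i$ glue to an NC structure on $M$. The hypothesis holds if $M$ is a smooth surface of general type.
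\end{thm}

\begin{proof}
We use the filtration of Polishchuk--Tu \cite[\S2.1]{PT}. The ideal $I_m$ is generated by products of iterated commutators, each of length at least $2$, with total length at least $m$. One has $I_2=F^1$, $I_3=F^2$ and $[\oO_i,I_m]\subset I_{m+1}$. The filtrations $I_\bullet$ and $F^\bullet$ define the same topology.

As $M$ is smooth, the map sending a tensor of differentials to the corresponding product of commutators is well defined and $\oO_M$-linear on $\gr_I^m$ (loc.\ cit.). Each such product is alternating in the two entries of an innermost commutator. So $\gr^m_I$ is a quotient of a finite sum of copies of $K_M\otimes\Omega_M^{\otimes(m-2)}$, and $\gr^2_I$ is a quotient of $K_M$. These presentations are respected by isomorphisms which are the identity on $\oO_M$. Hence each $\gr_I^m$ is a coherent sheaf on $M$.

On a surface $H^2$ is right exact. By Serre duality and the hypothesis, $H^2(\gr^m_I)=0$ for $m\ge3$. Also $H^2(\gr_I^2)$ is a quotient of $H^2(K_M)=\C\,c_1(L)^2$.

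Suppose that (\ref{twisted}) holds with $a_{ijk}\in1+I_m$. Then $a_{ijk}-1$ is a \v{C}ech $2$-cocycle with values in $\gr_I^m$. If its class vanishes, a substitution (\ref{gauge}) with $b_{ij}\in1+I_m$ moves $a_{ijk}$ into $1+I_{m+1}$.

Apply this to $\phi_{ij}(t)$, $a_{ijk}(t)$. By Lemma \ref{lem:poly}, the class in $H^2(\gr_I^2)$ is a polynomial in $t$ of degree at most two. Its coefficient of $t^2$ is the image of a nonzero multiple of $c_1(L)^2$, and this spans $H^2(\gr_I^2)$. So the class vanishes for some $t\in\C$. Fix such a $t$. All the later classes vanish, and the successive substitutions converge. In the limit $a_{ijk}=1$, so the modified $\phi_{ij}$ satisfy the cocycle condition.

Finally let $M$ be of general type. A section of $T_M^{\otimes j}$ descends to the minimal model. There the tangent bundle is semistable of negative slope with respect to the canonical class \cite{Ts}. The same then holds for its tensor powers, so the section is zero.
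\end{proof}

\end{document}
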